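\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\K{\mathbf{K}}
\def\bS{\mathbf{S}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\bb{\mathbf{b}}
\def\w{\mathbf{w}}
\def\cc{\mathcal{C}}
\def\G{\mathcal{G}}
\def\la{\langle}
\def\ra{\rangle}
\def\psd{{\rm Psd}}
\def\ord{{\rm ord}}

\begin{document}

\title[The $\K$-moment problem on products]{The $\K$-moment problem on products:\\ existence requires uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K_1$ and $\K_2$ be basic closed semi-algebraic sets, not necessarily compact, each with a class of admissible linear functionals. The class may consist of all functionals, or be defined by weighted $\ell_1$-norms with arbitrary growth. We show that the preordering generated by the constraints of the two sets solves the matrix moment problem on $\K_1\times\K_2$ if and only if the problem is solved on both factors and is always determinate on one of them. For scalar functionals we obtain the same criterion, for solvability by any finitely generated preordering, when one factor has no growth restriction and is reduced to curves by the fibre theorem. The other factor remains arbitrary. In particular, the moment problem on a cylinder $\K\times\R$ is finitely solvable if and only if the problem on $\K$ is finitely solvable and always determinate. The proofs turn signed measures with vanishing moments into positive functionals that have no representing measure.
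\end{abstract}

\maketitle

\section{Introduction}

Two questions dominate the moment problem on a basic closed semi-algebraic set $\K\subseteq\R^n$. The first is {\it existence}: does every linear functional that is nonnegative on the preordering $P(g)$ of the constraints come from a measure on $\K$? The second is {\it uniqueness}: is a measure on $\K$ determined by its moments? Both answers are positive for compact $\K$, by Schm\"udgen's theorem \cite{sch91} and Weierstrass approximation. On the line and the half-line, existence holds and uniqueness fails. In the plane both fail \cite{bcj,sch79}.

The standard existence theorems for non compact sets share a feature: in all directions but at most one, they impose a condition that also forces uniqueness. Nussbaum \cite{nussbaum} assumes Carleman's condition in $n-1$ variables; see Marshall \cite{marshall} for refinements. Kuhlmann and Marshall \cite{km} treat cylinders with compact base, and Schm\"udgen's fibre theorem \cite{sch03} uses bounded polynomials to reduce the dimension. Lasserre \cite{lasserre} allows any $\K$ and restricts the functionals instead. He solves the problem for those that are continuous for an $\ell_1$-norm with factorial weights. For semigroups, the product of a perfect one (existence and uniqueness) and a semiperfect one (existence) is semiperfect, and Bisgaard \cite{bisgaard} asked whether a semiperfect product must have a perfect factor.

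The general negative results, due to Powers and Scheiderer \cite{powers} and Scheiderer \cite{claus}, are of another nature. They rest on degree bounds for representations in $P(g)$, and they do not control the growth of the functionals they produce. It is thus natural to ask whether uniqueness is only a convenient hypothesis in the positive results, or whether it is forced.

{\bf Contribution.} We show that on products it is forced. Throughout, each factor $\K_i$ comes with a class $\cc_i$ of admissible functionals. This covers the classical problem, the setting of \cite{lasserre}, and all intermediate rates of growth.

$\bullet$ For matrix-valued functionals of any size $r\geq4$ we obtain a complete answer (Theorem \ref{thmain}). The preordering generated by the constraints of $\K_1$ and $\K_2$ solves the moment problem on $\K_1\times\K_2$ if and only if the problem is solved on both factors and at least one factor is determinate. Nothing is assumed about the dimension or geometry of the sets, or about the rates of growth. The key is an explicit $4\times4$ functional built from any two signed measures with vanishing moments.

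$\bullet$ For scalar functionals we prove an obstruction that does not depend on the generators (Theorem \ref{obstruction}). Suppose that $\K$ contains $\K_1\times\bS$, where $\K_1$ is any closed set on which uniqueness fails and $\bS$ is a curve without nonconstant bounded polynomials. Then no finitely generated preordering solves the $\K$-moment problem. The counterexample lies in the same growth class as the failure of uniqueness.

$\bullet$ This gives the scalar product criterion whenever one factor is unrestricted and is reduced to curves by bounded polynomials (Theorem \ref{scalar}). In particular it gives the exact form of the cylinder theorem (Corollary \ref{cylinder}):
\[
\mbox{existence on }\K\times\R\quad\Longleftrightarrow\quad\mbox{existence and uniqueness on }\K.
\]

The sufficiency of these criteria is a variant of the disintegration argument used for semigroups \cite{bcr,bisgaard}; the new part is necessity. When both factors are unrestricted and both contain curves as above, failure of existence is already covered by \cite{claus}. One case is not settled here: we do not prove Theorem \ref{thmain} for two arbitrary factors when $r\leq3$. So we answer the matrix version of Bisgaard's question for semi-algebraic sets in full, and the scalar version only under the hypothesis on one factor.

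Section 2 fixes the notation and proves sufficiency. Section 3 treats matrix functionals and Section 4 scalar ones. Three auxiliary lemmas are collected in the Appendix.

\section{Notation, definitions and preliminaries}

\subsection{Notation and definitions}
Let $\R[\x]$ be the ring of polynomials in $\x=(x_1,\ldots,x_n)$ and $\R[\x]^*$ its algebraic dual. All measures are Borel and have finite absolute moments of every order. They are positive unless called signed. We identify a signed measure $\mu$ with the functional $p\mapsto\mu(p):=\int p\,d\mu$ when we say that it belongs to a subspace of $\R[\x]^*$.

For a finite family $g=(g_1,\ldots,g_m)$ in $\R[\x]$, let
\[\K=\{\x\in\R^n:\ g_j(\x)\geq0,\ j=1,\ldots,m\},\]
which we always assume nonempty. Put $g_J:=\prod_{j\in J}g_j$, with $g_\emptyset=1$. The preordering $P(g)$ is the convex cone generated by the polynomials $g_Jp^2$. It is contained in the cone $\psd(\K)$ of polynomials nonnegative on $\K$.

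\begin{defn}
A {\it class} is a linear subspace $\cc\subseteq\R[\x]^*$ that contains the point evaluations and satisfies:

(C1) if $L\in\cc$ and $q\in\R[\x]$, then $L(q\,\cdot)\in\cc$;

(C2) if $L\in\cc$ and $\vert L'(p^2)\vert\leq L(p^2)$ for all $p\in\R[\x]$, then $L'\in\cc$.
\end{defn}

So if a measure $\mu$ is in $\cc$, then $\varphi\mu\in\cc$ for every Borel function $\varphi$ of polynomial growth.

The whole of $\R[\x]^*$ is a class, which we call {\it unrestricted}. Next, let $\w=(w_k)$ be a positive nondecreasing sequence with $w_k^{1/k}\to\infty$. Let $\cc_\w$ be the space of functionals $L$ such that, for some $M>0$ and $l\in\N$,
\[\vert L(\x^\alpha)\vert\leq M\,w_{\vert\alpha\vert+l}\qquad\forall\alpha\in\N^n.\]
These are the functionals continuous for the $\ell_1$-norm weighted by some shift of $\w$. Property (C1) is clear. For (C2), write $\alpha=\beta+\gamma$ with $\vert\beta\vert,\vert\gamma\vert\leq(\vert\alpha\vert+1)/2$; polarization gives $2\vert L'(\x^\alpha)\vert\leq L(\x^{2\beta})+L(\x^{2\gamma})$. Up to the shift, the functionals of \cite{lasserre} correspond to $w_k=k!$.

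\subsection*{Existence}
A {\it functional of size $r$} is a symmetric $r\times r$ matrix $L=(L_{ij})$ with entries in $\R[\x]^*$. It is in $\cc$ if its entries are. For a symmetric polynomial matrix $B$ put $\la L,B\ra:=\sum_{i,j}L_{ij}(B_{ij})$. We call $L$ {\it $P(g)$-positive} if
\[\la L,\,g_J\,pp^T\ra\geq0\qquad\mbox{for all $J$ and all $p\in\R[\x]^r$.}\]
A {\it representing measure} of $L$ is a measure $E=(E_{ij})$ with positive semidefinite values such that $L_{ij}(p)=\int p\,dE_{ij}$ for all $p$. By Haviland's theorem, in the matrix form of \cite{zalar}, $L$ has a representing measure on a closed set if and only if $\la L,B\ra\geq0$ for every $B$ that is positive semidefinite on that set.

We say that $P(g)$ {\it solves the $\K$-moment problem in $\cc$ in size $r$} if every $P(g)$-positive functional of size $r$ in $\cc$ has a representing measure on $\K$. Padding with zeros shows that this implies the same property in smaller sizes. The $\K$-moment problem is {\it finitely solvable in $\cc$} if it is solved in size $1$ by $P(g)$ for some finite family $g$ that defines $\K$.

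\subsection*{Uniqueness}
A closed set is {\it $\cc$-determinate} if any two measures on it that belong to $\cc$ and have the same moments are equal. A {\it $\cc$-null measure} is a nonzero signed measure $\nu$ with $\vert\nu\vert\in\cc$, all of whose moments vanish. By (C2) and the Jordan decomposition, a set is $\cc$-determinate if and only if it carries no $\cc$-null measure. If $\nu$ is $\cc$-null and $q$ is a polynomial, then $q\nu$ is $\cc$-null or zero. We omit $\cc$ from these terms when it is unrestricted. Recall that a compactly supported measure is determined by its moments among all measures on $\R^n$.

\subsection*{Products}
Let $\K_1\subseteq\R^{n_1}$ and $\K_2\subseteq\R^{n_2}$ be basic closed sets, with variables $\x$ and $\y$, preorderings $P_1$ and $P_2$, and classes $\cc_1$ and $\cc_2$. We write $P_1P_2\subset\R[\x,\y]$ for the preordering generated by both families of constraints. We write $\cc_1\boxtimes\cc_2$ for the space of $L\in\R[\x,\y]^*$ such that
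\[(a\mapsto L(ab))\in\cc_1\quad\forall b\in\R[\y],\qquad (b\mapsto L(ab))\in\cc_2\quad\forall a\in\R[\x].\]
It is again a class; for (C2), use that every polynomial is a difference of two squares.

\subsection{A preliminary result}

\begin{prop}
\label{sufficient}
{\rm (a)} If a preordering $P(g)$ solves the $(\K_1\times\K_2)$-moment problem in $\cc_1\boxtimes\cc_2$ in size $r$, and $\y_0\in\K_2$, then $P(g(\cdot,\y_0))$ solves the $\K_1$-moment problem in $\cc_1$ in size $r$.

{\rm (b)} Suppose that $P_i$ solves the $\K_i$-moment problem in $\cc_i$ in size $r$ for $i=1,2$, and that $\K_1$ is $\cc_1$-determinate. Then $P_1P_2$ solves the $(\K_1\times\K_2)$-moment problem in $\cc_1\boxtimes\cc_2$ in size $r$.
\end{prop}

\begin{proof}
(a) Given $L$ on $\R[\x]$, apply the hypothesis to $f\mapsto L(f(\cdot,\y_0))$ and project the representing measure to $\K_1$.

(b) Let $L$ in $\cc_1\boxtimes\cc_2$ be $P_1P_2$-positive. For a symmetric polynomial matrix $B(\y)$, define $L_B\in\cc_1$ by $L_B(a):=\la L,aB\ra$. If $B=h\,qq^T$ with $h\in P_2$ and $q\in\R[\y]^r$, then $L_B$ is $P_1$-positive, so it is represented by a measure on $\K_1$. Such matrices span all symmetric polynomial matrices. Hence every $L_B$ is represented by a signed measure $\mu_B$ on $\K_1$ with $\vert\mu_B\vert\in\cc_1$. By determinacy $\mu_B$ is unique, and so it is linear in $B$.

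For a Borel set $A\subseteq\K_1$, define a functional $\Lambda_A$ of size $r$ on $\R[\y]$ by $\la\Lambda_A,B\ra:=\mu_B(A)$. Both $\Lambda_A$ and $\Lambda_{\K_1\setminus A}$ are $P_2$-positive, and their sum is the restriction of $L$ to $\R[\y]$. By (C2), $v^T\Lambda_Av\in\cc_2$ for all $v\in\R^r$, so $\Lambda_A$ is in $\cc_2$. Thus $\Lambda_A$ has a representing measure on $\K_2$. As $A$ is arbitrary,
\begin{equation}
\label{mub}
B\succeq0\mbox{ on }\K_2\quad\Longrightarrow\quad\mu_B\geq0.
\end{equation}

Now let $H(\x,\y)$ be a polynomial matrix with $H\succeq0$ on $\K_1\times\K_2$. Let $B_1,\ldots,B_N$ be a basis of a finite-dimensional space $V$ that contains all $H(\x,\cdot)$, and put $\tau:=\sum_k\vert\mu_{B_k}\vert$. Define linear forms $\ell_\x$ on $V$ by $\ell_\x(B_k):=(d\mu_{B_k}/d\tau)(\x)$. Apply (\ref{mub}) to a countable dense subset of the cone $\{B\in V:B\succeq0\mbox{ on }\K_2\}$. It follows that $\ell_\x$ is nonnegative on this cone for $\tau$-almost all $\x$. Therefore
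\[\la L,H\ra=\int_{\K_1}\ell_\x(H(\x,\cdot))\,d\tau(\x)\geq0,\]
and Haviland's theorem applies.
\end{proof}

\section{The matrix moment problem on a product}

\begin{thm}
\label{thmain}
Let $r\geq4$. Then $P_1P_2$ solves the $(\K_1\times\K_2)$-moment problem in $\cc_1\boxtimes\cc_2$ in size $r$ if and only if both of the following hold:

{\rm (i)} $P_i$ solves the $\K_i$-moment problem in $\cc_i$ in size $r$, for $i=1,2$;

{\rm (ii)} $\K_i$ is $\cc_i$-determinate for at least one $i$.
\end{thm}

By Proposition \ref{sufficient} and its mirror image, only the necessity of (ii) remains. This follows from the next result, padded with zeros if $r>4$. It also shows that adding all of $\psd(\K_1)$ and $\psd(\K_2)$ to the generators would not help.

\begin{thm}
\label{bell}
For $i=1,2$, let $\K_i\subseteq\R^{n_i}$ be a closed set that is not $\cc_i$-determinate. Then there is a functional $L$ of size $4$ in $\cc_1\boxtimes\cc_2$ such that
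\begin{equation}
\label{positive}
\la L,\,h_1h_2\,pp^T\ra\geq0\qquad\forall\,h_i\in\psd(\K_i),\ p\in\R[\x,\y]^4,
\end{equation}
and $L$ has no representing measure on $\R^{n_1+n_2}$.
\end{thm}

The construction changes one sign around a cycle, an idea that goes back to Nelson's example of commuting symmetric operators \cite{nelson}. The sign pattern is that of the Clauser--Horne--Shimony--Holt inequality \cite{chsh}. The same inequality underlies the theorem of \cite{alpp} that the minimal and maximal tensor products of two non simplicial finite-dimensional proper cones differ. Here positivity is needed on squares of polynomials in $\x$ and $\y$ jointly, which is more than membership in a maximal tensor product.

\begin{proof}
Let $\nu_i$ be a $\cc_i$-null measure on $\K_i$, scaled so that $\mu_i:=\vert\nu_i\vert$ is a probability measure. Write $\nu_1=s\mu_1$ and $\nu_2=t\mu_2$, with Borel functions $s(\x)$ and $t(\y)$ that take only the values $\pm1$. Choose compact sets $F\subseteq\K_1$ and $G\subseteq\K_2$ with
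\[\alpha:=\mu_1(F)>1/\sqrt2,\qquad\beta:=\mu_2(G)>1/\sqrt2.\]
With $\mu:=\mu_1\otimes\mu_2$, define
\[D:=\begin{pmatrix}1&s\\ t&-st\end{pmatrix},\qquad
L(f):=\int f\begin{pmatrix}1_F(\x)\,I_2&1_{F\times G}\,D\\ 1_{F\times G}\,D^T&1_G(\y)\,I_2\end{pmatrix}d\mu.\]
Each entry is a product of two signed measures with bounded densities with respect to $\mu_1$ and $\mu_2$. So $L$ is in $\cc_1\boxtimes\cc_2$.

{\it Positivity.} Fix $h_1,h_2$ and $p$. Let $\Pi_1$ be the orthogonal projection of $L^2(\mu_1)$ onto the closure of $\sqrt{h_1}\,\R[\x]$. For $a,a'\in\R[\x]$,
\[\int(\sqrt{h_1}\,a)(s\sqrt{h_1}\,a')\,d\mu_1=\nu_1(h_1aa')=0.\]
Hence $\Pi_1$ vanishes on $s\sqrt{h_1}\,\R[\x]$. Define $\Pi_2$ on $L^2(\mu_2)$ in the same way. On $L^2(\mu)=L^2(\mu_1)\otimes L^2(\mu_2)$ we get two commuting self-adjoint isometries
\[U:=(2\Pi_1-I)\otimes I,\qquad V:=I\otimes(2\Pi_2-I).\]
With $h:=\sqrt{h_1h_2}$, put
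\[f_1:=1_F\,hp_1,\quad f_2:=t\,1_F\,hp_2,\quad f_3:=1_G\,hp_3,\quad f_4:=s\,1_G\,hp_4.\]
Expanding the $p_j$ into monomials shows that
\[Vf_1=f_1,\quad Vf_2=-f_2,\quad Uf_3=f_3,\quad Uf_4=-f_4.\]
Thus $f_3\perp f_4$. Also $f_1\perp Uf_2$, because $VUf_2=-Uf_2$. Therefore
\begin{align*}
\Vert f_1+Uf_2+f_3+f_4\Vert^2
&=\sum_j\Vert f_j\Vert^2+2\int(f_1f_3+f_1f_4+f_2f_3-f_2f_4)\,d\mu\\
&=\la L,\,h_1h_2\,pp^T\ra,
\end{align*}
which proves (\ref{positive}).

{\it No representing measure.} Suppose that $E$ represents $L$. The $\x$-marginals of $E_{11}$ and $E_{22}$ have the moments of the compactly supported measure $1_F\mu_1$, so they equal it. Thus $E_{11}$ and $E_{22}$ have mass $\alpha$ and are carried by $F\times\R^{n_2}$. Likewise $E_{33}$ and $E_{44}$ have mass $\beta$ and are carried by $\R^{n_1}\times G$.

Since $E_{ij}(A)^2\leq E_{ii}(A)E_{jj}(A)$ for every Borel set $A$, the upper right $2\times2$ block of $E$ is carried by the compact set $F\times G$. By the Weierstrass theorem this block equals $1_{F\times G}D\,\mu$.

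At every point $D^TD=2I_2$, and so the bounded Borel matrix
\[Z:=\begin{pmatrix}I_2&-D/\sqrt2\\ -D^T/\sqrt2&I_2\end{pmatrix}\]
is positive semidefinite. Hence
\[0\leq\sum_{i,j}\int Z_{ij}\,dE_{ij}=2\alpha+2\beta-4\sqrt2\,\alpha\beta.\]
This says that $\alpha^{-1}+\beta^{-1}\geq2\sqrt2$, contrary to the choice of $F$ and $G$.
\end{proof}

\begin{cor}
Let $r\geq4$. The preordering $P_1\cdots P_N$ solves the moment problem on $\K_1\times\cdots\times\K_N$ in $\cc_1\boxtimes\cdots\boxtimes\cc_N$ in size $r$ if and only if each $P_i$ does so on $\K_i$ in $\cc_i$, and at most one $\K_i$ fails to be $\cc_i$-determinate.
\end{cor}

\begin{proof}
For necessity, pass to any two factors by Proposition \ref{sufficient}(a) and use Theorem \ref{thmain}. For sufficiency, attach the determinate factors one at a time by Proposition \ref{sufficient}(b).
\end{proof}

\section{The scalar moment problem}

\subsection{An obstruction that does not depend on the generators}
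Call $\bS\subseteq\R^{n_2}$ an {\it open-ended curve} if it is a closed semi-algebraic set, its Zariski closure is an irreducible curve, and every polynomial bounded on $\bS$ is constant on $\bS$. These are the irreducible curves that are not virtually compact in the sense of \cite{ps}. Examples are a line, a half-line, and a branch of a hyperbola.

\begin{thm}
\label{obstruction}
Let $\K_1\subseteq\R^{n_1}$ be a closed set that is not $\cc_1$-determinate, and let $\bS\subseteq\R^{n_2}$ be an open-ended curve. Let $g$ be any finite family in $\R[\x,\y]$ that is nonnegative on $\K_1\times\bS$. Then there are a functional $L\in\cc_1\boxtimes\R[\y]^*$ and a polynomial $f$ such that
\[L\geq0\mbox{ on }P(g),\qquad f\geq0\mbox{ on }\R^{n_1+n_2},\qquad L(f)<0.\]
\end{thm}

The idea is to subtract mass at two points $\bb_0,\bb_1$ of each fibre $\{\x\}\times\bS$ over a large compact set. The resulting loss of positivity is bounded by a multiple of $p(\x,\bb_0)p(\x,\bb_1)$, with a sign that we can choose. We choose the sign of a null measure, so that the losses integrate to zero. Prescribing many zeros with the help of Riemann--Roch, as in Step 2, is a standard device for curves; compare \cite{powers}.

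\begin{proof}
Let $\R[\bS]$ be the ring of polynomial functions on $\bS$. It is a domain, and its nonzero elements have finitely many zeros on $\bS$. Put $\omega:=1+\Vert\y\Vert^2$. We use Lemma \ref{curve} and its notation.

{\it Step 1: the generators.} Start with a $\cc_1$-null measure on $\K_1$. Among its nonzero polynomial multiples choose $\nu$ such that the ideal
\[I:=\{a\in\R[\x]:\ a\nu=0\}\]
is maximal with respect to inclusion. If $a\notin I$, the ideal of $a\nu$ contains $I$ and so equals $I$. Hence $I$ is prime. The measure $\nu$ is carried by the real zero set $V(I)$.

Let $\G$ be the set of products $g_J$ whose image in $(\R[\x]/I)\otimes\R[\bS]$ is not zero. It contains $1$, and the other products vanish on $V(I)\times\bS$. For $h\in\G$ we have $h(\cdot,\z)\notin I$ for all but finitely many $\z\in\bS$. From now on, the points we select on $\bS$ in Step 2 avoid these exceptions.

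At each point at infinity $\xi$, expand $h\in\G$ as a Laurent series in a local parameter, with coefficients in $\R[\x]$. Let $a_{h,\xi}$ be the first coefficient that is not in $I$. Consider the points $\x\in V(I)$ at which no $a_{h,\xi}$ vanishes; they exist because $I$ is prime. For such $\x$ the orders $\ord_\xi h(\x,\cdot)$ do not depend on $\x$. By Lemma \ref{curve}, neither do the finite-dimensional spaces
\[U^h_k:=\{p\in\R[\bS]:\ h(\x,\cdot)\,p^2=O(\omega^k)\mbox{ on }\bS\},\qquad k\in\N.\]
They increase with $k$ and exhaust $\R[\bS]$. By the same lemma we may fix $d$ with $\dim U_d^1\geq2$ and $\dim U^h_d\leq\dim U^1_d$ for all $h\in\G$.

{\it Step 2: four points on $\bS$.} Vanishing at a point of $\bS$ outside a finite set lowers the dimension of a nonzero finite-dimensional subspace of $\R[\bS]$ by one. So there is a finite set $Z\subset\bS$ such that the spaces
\[W^h:=\{p\in U_d^h:\ p=0\mbox{ on }Z\}\]
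satisfy $\dim W^1=2$ and $\dim W^h\leq2$ for all $h\in\G$.

Choose an open arc in $\bS$ so small that each nonzero $W^h$ has an element $p^h$ without zeros on it. If $\dim W^h=2$, complete $p^h$ to a basis $p^h,q^h$, and shrink the arc so that $q^h/p^h$ is strictly monotone along it. Fix distinct points $\bb_0,\bb_1$ on the arc, and put
\[\delta:=\delta_{\bb_0}+\delta_{\bb_1}.\]
Let $\z$ be a third point of the arc, and let $0\neq p\in W^h$ vanish at $\z$. Then $\dim W^h=2$, $p$ is unique up to a scalar, and $p$ changes sign at $\z$ and has no other zero on the arc. Hence $p(\bb_0)p(\bb_1)$ is negative if $\z$ is between $\bb_0$ and $\bb_1$, and positive otherwise.

For $\z$ near $\bb_0$, let $r_\z\in W^1$ be defined by $r_\z(\z)=0$ and $r_\z(\bb_1)=1$. The value $r_\z(\bb_0)$ is continuous in $\z$ and changes sign at $\z=\bb_0$. So we can choose $\z_-$ between $\bb_0$ and $\bb_1$, and $\z_+$ on the other side of $\bb_0$, such that $r_\pm:=r_{\z_\pm}$ satisfy $r_+(\bb_0)=-r_-(\bb_0)$. Then
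\begin{equation}
\label{equal}
r_+^2=r_-^2\mbox{ at $\bb_0$ and $\bb_1$,}\qquad\vartheta:=\delta(r_\pm^2)>0.
\end{equation}
Up to scalars, only finitely many $p$ in the spaces $W^h$ vanish at $\z_+$ or $\z_-$. Hence there is $M>0$ such that
\begin{equation}
\label{signs}
0\neq p\in W^h,\ p(\z_\pm)=0\ \Longrightarrow\ \pm M\,p(\bb_0)p(\bb_1)>\max_i\,p(\bb_i)^2.
\end{equation}
Define polynomials $\gamma_h(\x):=M\,(h(\x,\bb_0)+h(\x,\bb_1))$.

{\it Step 3: the base.} Let $q\in\R[\x]$ be the product of all $a_{h,\xi}$ and all $h(\cdot,\z)$, for $h\in\G$ and $\z\in Z\cup\{\z_+,\z_-,\bb_0,\bb_1\}$. As $I$ is prime, $q\nu$ is a $\cc_1$-null measure. Write $q\nu=s\mu$, with $\mu:=\vert q\nu\vert$ and $s=\pm1$ Borel. The measure $\mu$ is carried by
\[X:=\{\x\in\K_1\cap V(I):\ q(\x)\neq0\}.\]
On $X$ the factors $h(\cdot,\z)$ just listed are strictly positive. Put
\[\kappa(\x):=\sum_{h\in\G}\gamma_h(\x)\left(\frac1{h(\x,\bb_0)}+\frac1{h(\x,\bb_1)}\right),\qquad\x\in X.\]
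Then $\kappa q$ is a polynomial, so $\kappa\mu\in\cc_1$. For $\x\in X$, $h\in\G$ and $p\in\R[\bS]$,
\begin{equation}
\label{tail}
\kappa(\x)\,\delta(h(\x,\cdot)p^2)\geq\gamma_h(\x)\,\vert p(\bb_0)p(\bb_1)\vert.
\end{equation}
By inner regularity there are compact sets $F_\pm\subseteq X\cap\{s=\pm1\}$ whose union $F$ satisfies
\begin{equation}
\label{smalltail}
\int_{X\setminus F}\kappa\,d\mu<\mu(F)/4.
\end{equation}

{\it Step 4: the fibres.} We construct measures $m_+$ and $m_-$ on $\bS$ with $m_\pm(r_\pm^2)\leq\vartheta/4$, such that
\begin{equation}
\label{fibre}
\Theta^h_\pm(\x,p):=(m_\pm-\delta)(h(\x,\cdot)p^2)\pm\gamma_h(\x)\,p(\bb_0)p(\bb_1)\geq0
\end{equation}
for all $\x\in F_\pm$, $h\in\G$ and $p\in\R[\bS]$. Fix a sign and a norm on $\R[\bS]$. Let $T^h_k$ be the product of $F_\pm$ and the unit sphere of $U^h_k$, a compact set. Adding a measure on $\bS$ to $m_\pm$ can only increase $\Theta^h_\pm$.

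Begin with mass $N$ at each point of $Z\cup\{\z_\pm\}$. On $T^h_d$ the coefficient of $N$ in $\Theta_\pm^h$ is continuous and nonnegative. It vanishes only where $p\in W^h$ and $p(\z_\pm)=0$. There the sum of the other terms is strictly positive, by (\ref{signs}). By compactness, for large $N$ we have $\Theta^h_\pm>0$ on $T^h_d$ for every $h$.

Suppose that a finitely supported $m_\pm$ makes $\Theta^h_\pm>0$ on $T^h_k$ for every $h$, where $k\geq d$. Consider the set
\[\mathcal{B}:=\{h(\x,\cdot)p^2:\ h\in\G,\ (\x,p)\in T^h_{k+1},\ \Theta^h_\pm(\x,p)\leq0\}.\]
It is a compact subset of a finite-dimensional space of functions on $\bS$. Each $\varphi=h(\x,\cdot)p^2\in\mathcal{B}$ is nonnegative, and $\varphi/\omega^k$ is unbounded because $p\notin U^h_k$. Moreover $\Theta^h_\pm$ is bounded below on $T^h_{k+1}$. So, given $\eta>0$, Lemma \ref{far} provides a finitely supported measure $\pi_k$ with $\pi_k(\omega^k)\leq2^{-k}\eta$, whose addition makes $\Theta^h_\pm>0$ on $T^h_{k+1}$ for every $h$.

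Add all the $\pi_k$, $k\geq d$. The sum has finite moments, since $\pi_k(\omega^j)\leq2^{-k}\eta$ for $k\geq j$, and it satisfies (\ref{fibre}). Finally, $r_\pm$ vanishes at the initial atoms and $r_\pm^2=O(\omega^d)$ on $\bS$. Hence $m_\pm(r_\pm^2)\leq\vartheta/4$ if $\eta$ is small.

{\it Step 5: the functional.} For $f\in\R[\x,\y]$ define
\[L(f):=\int_F(m_{s(\x)}-\delta)(f(\x,\cdot))\,d\mu(\x)+\int_{X\setminus F}\kappa(\x)\,\delta(f(\x,\cdot))\,d\mu(\x).\]
For fixed $b\in\R[\y]$, the functional $a\mapsto L(ab)$ is given by a signed measure dominated by a multiple of $(1+\kappa)\mu$. So $L\in\cc_1\boxtimes\R[\y]^*$.

Let $p\in\R[\x,\y]$. If $g_J\notin\G$, then $L(g_Jp^2)=0$. If $h\in\G$, then (\ref{tail}) and (\ref{fibre}) give
\[L(hp^2)\geq-\int_X\gamma_h(\x)\,p(\x,\bb_0)\,p(\x,\bb_1)\,s(\x)\,d\mu(\x)=0,\]
because $s\mu$ annihilates polynomials. Thus $L\geq0$ on $P(g)$.

{\it Step 6: the polynomial.} Lift $r_\pm$ to $\R[\y]$. For $\epsilon>0$ and $\chi\in\R[\x]$, put
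\begin{equation}
\label{witness}
f:=\chi\,r_+^2+(1-\chi)\,r_-^2+\epsilon+\frac{u^2}{4\epsilon},\qquad u:=\chi(1-\chi)(r_+^2-r_-^2).
\end{equation}
The distance from a real number $\chi$ to $[0,1]$ is at most $\vert\chi(1-\chi)\vert$. So $\chi r_+^2+(1-\chi)r_-^2\geq-\vert u\vert$, and $f\geq(\vert u\vert-2\epsilon)^2/4\epsilon\geq0$ everywhere.

By (\ref{equal}), $\delta(f(\x,\cdot))=\vartheta+2\epsilon$ for every $\x$, whatever $\chi$ is. Hence $L(f)$ depends only on the values of $\chi$ on $F$. The compact sets $F_+$ and $F_-$ are disjoint, so we may let $\chi$ tend uniformly to $1$ on $F_+$ and to $0$ on $F_-$. Then $L(f)$ tends to
\[\sum_\pm\mu(F_\pm)\left(m_\pm(r_\pm^2+\epsilon)-\vartheta-2\epsilon\right)+(\vartheta+2\epsilon)\int_{X\setminus F}\kappa\,d\mu.\]
By Step 4 and (\ref{smalltail}), this is at most $-\vartheta\mu(F)/2+O(\epsilon)$. Choosing first $\epsilon$ and then $\chi$ gives $L(f)<0$.
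\end{proof}

\subsection{Products and cylinders}
Define the closed semi-algebraic sets that are {\it fibred in curves} inductively. Every such set of dimension at most one is fibred in curves. So is $\K$, if some polynomial $h$ is bounded on $\K$ and all the sets $\K\cap h^{-1}(\lambda)$ are fibred in curves. These are the sets that repeated use of the fibre theorem \cite{sch03} reduces to dimension at most one.

\begin{thm}
\label{scalar}
Let $\K_1,\K_2$ be basic closed sets. Let $\cc_1$ be any class and let $\cc_2$ be unrestricted. Assume that $\K_2$ is fibred in curves or contains an open-ended curve. Then the $(\K_1\times\K_2)$-moment problem is finitely solvable in $\cc_1\boxtimes\cc_2$ if and only if both of the following hold:

{\rm (i)} the $\K_i$-moment problem is finitely solvable in $\cc_i$, for $i=1,2$;

{\rm (ii)} $\K_i$ is $\cc_i$-determinate for at least one $i$.

\noindent In that case it is solved by $P_1P_2$, for any $P_1,P_2$ that solve it on the factors.
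\end{thm}

\begin{proof}
Proposition \ref{sufficient} gives everything except the necessity of (ii). If (ii) fails, then $\K_2$ contains an open-ended curve, by assumption or by Lemma \ref{fibred}. Theorem \ref{obstruction} then applies to every finite family that defines $\K_1\times\K_2$.
\end{proof}

The line and the half-line are finitely solvable and are not determinate. So we obtain the exact form of the cylinder theorem.

\begin{cor}
\label{cylinder}
Let $\K\subseteq\R^n$ be basic closed and let $\cc$ be any class. The following are equivalent:

{\rm (a)} The $(\K\times\R)$-moment problem is finitely solvable in $\cc\boxtimes\R[y]^*$.

{\rm (b)} The $(\K\times[0,\infty))$-moment problem is finitely solvable in $\cc\boxtimes\R[y]^*$.

{\rm (c)} The $\K$-moment problem is finitely solvable in $\cc$, and $\K$ is $\cc$-determinate.
\end{cor}

Compactness of the base \cite{km} and the factorial growth condition of \cite{lasserre} are two ways to ensure (c). The corollary shows that any other condition on the base or on its class that suffices for (a) must imply (c) too.

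\begin{ex}
For $\sigma>0$ let $\cc^\sigma$ be the class $\cc_\w$ in one variable with $w_k=(k!)^\sigma$. The half-line is $\cc^\sigma$-determinate if and only if $\sigma\leq2$. One direction is Carleman's criterion for the Stieltjes problem. For the other, use the classical null measure
\[e^{-x^a}\sin(x^a\tan\pi a)\,dx,\qquad 1/\sigma<a<1/2.\]
By Corollary \ref{cylinder}, the moment problem on the half-plane $[0,\infty)\times\R$ is finitely solvable in $\cc^\sigma\boxtimes\R[y]^*$ exactly when $\sigma\leq2$. By Theorem \ref{thmain} and the matrix form of Stieltjes' theorem, $P(x,y)$ solves the moment problem on the quadrant in $\cc^{\sigma_1}\boxtimes\cc^{\sigma_2}$ in all sizes exactly when $\min(\sigma_1,\sigma_2)\leq2$.
\end{ex}

\section{Appendix}

Let $\bS$ be an open-ended curve, and let $C$ be the smooth projective curve whose function field is the field of fractions of $\R[\bS]$. The {\it points at infinity} are the finitely many closed points $\xi$ of $C$ at which some element of $\R[\bS]$ has a pole. As before, $\omega=1+\Vert\y\Vert^2$.

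\begin{lem}
\label{curve}
For $0\neq h\in\R[\bS]$, the space
\[U_k(h):=\{p\in\R[\bS]:\ hp^2=O(\omega^k)\mbox{ on }\bS\}\]
is finite-dimensional and depends on $h$ only through the orders $\ord_\xi h$ at infinity. For all large $k$, $\dim U_k(h)\leq\dim U_k(1)$.
\end{lem}

\begin{proof}
The ring $\R[\bS]$ has finite codimension in its normalization $A$, which is the ring of functions on $C$ with poles only at infinity. Up to a finite set we may view $\bS$ as a subset of the compact space $C(\R)$.

Let $\xi$ be a point at infinity. The functions with no pole except at $\xi$ form an infinite-dimensional subspace of $A$, so $\R[\bS]$ contains a nonconstant one. It is unbounded on $\bS$. Hence $\xi$ is real and lies in the closure of $\bS$. In particular $\omega$ has a pole of even order $2l_\xi>0$ at $\xi$.

As $\bS$ is closed in $\R^{n_2}$, the growth condition is decided at infinity:
\[U_k(h)=\{p\in\R[\bS]:\ \ord_\xi p\geq-e_\xi\ \ \forall\xi\},\qquad e_\xi:=k\,l_\xi+\lfloor(\ord_\xi h)/2\rfloor.\]
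This proves the first assertion. For large $k$ the corresponding subspace of $A$ maps onto $A/\R[\bS]$. So Riemann--Roch gives $\dim U_k(h)=\sum_\xi e_\xi+c$ for large $k$, with $c$ depending only on $\bS$. Finally $\sum_\xi\ord_\xi h\leq0$, because $h$ has no poles elsewhere.
\end{proof}

\begin{lem}
\label{far}
Let $\mathcal{B}$ be a compact subset of a finite-dimensional subspace of $\R[\bS]$. Suppose that every $\varphi\in\mathcal{B}$ is nonnegative on $\bS$ and that $\varphi/\omega^k$ is unbounded. Then for all $\eta,R>0$ there is a finitely supported measure $\pi$ on $\bS$ with $\pi(\omega^k)\leq\eta$ and $\pi(\varphi)\geq R$ for all $\varphi\in\mathcal{B}$.
\end{lem}

\begin{proof}
We may assume $\mathcal{B}\neq\emptyset$. Its convex hull is compact and, by nonnegativity, satisfies the same hypotheses. So assume that $\mathcal{B}$ is convex. By compactness there is a finite set $Y\subset\bS$ with $\max_Y\varphi/\omega^k>R/\eta$ for all $\varphi\in\mathcal{B}$. By the minimax theorem there is a probability measure $\rho$ on $Y$ with $\int\varphi\,\omega^{-k}d\rho\geq R/\eta$ for all $\varphi\in\mathcal{B}$. Take $\pi:=\eta\,\omega^{-k}\rho$.
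\end{proof}

The last lemma is in substance known from the work of Putinar and Scheiderer \cite{ps} and Putinar and Schm\"udgen \cite{psch}. We include the short proof.

\begin{lem}
\label{fibred}
If $\K$ is fibred in curves and carries a null measure, then $\K$ contains an open-ended curve.
\end{lem}

\begin{proof}
Let $\nu=s\vert\nu\vert$ be a null measure on a closed set on which the polynomial $h$ is bounded. For every polynomial $p$, the image of $p\nu$ under $h$ has compact support and vanishing moments, so it is zero. Disintegrate $\vert\nu\vert=\int\mu_\lambda\,d\tau(\lambda)$ into probability measures on the fibres of $h$. For $\tau$-almost all $\lambda$, every monomial $p$ is $\mu_\lambda$-integrable and $\int ps\,d\mu_\lambda=0$. So some fibre carries a null measure.

By induction we may therefore assume $\dim\K\leq1$. A null measure cannot have finite support. So there is a one-dimensional irreducible component of the Zariski closure of $\K$ whose intersection $\bS$ with $\K$ has the property that $\nu\vert_\bS$ is not finitely supported. Choose a polynomial $q$ that vanishes on all other components and does not vanish identically on $\bS$. Then $q\nu$ is a null measure on $\bS$. If a nonconstant polynomial function were bounded on $\bS$, one of its fibres would carry a null measure. These fibres are finite, so this is impossible. Hence $\bS$ is open-ended.
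\end{proof}

\end{document}
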